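\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\HH{\mathcal H}\def\A{\mathcal A}\def\E{\mathcal E}\def\B{\mathbf B}
\def\G{\Gamma}\def\g{\gamma}\def\t{\tau}\def\s{\sigma}
\def\la{\langle}\def\ra{\rangle}\def\z{\mathbf z}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\begin{document}

\title[Periods of modular forms on congruence subgroups]
{Periods of modular forms on congruence subgroups\\ and products of Jacobi theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

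\begin{abstract}
Zagier showed that the Hecke eigenforms on $SL_2(\Z)$, weighted by products of their period polynomials, add up to a product of Jacobi theta functions. Choie, Park and Zagier extended this to $\G_0(N)$ with $N$ squarefree. We prove such an identity, Eisenstein part included, for every congruence subgroup and every weight $k\ge2$, even or odd. On $\G_1(N)$, with $N$ arbitrary, each pair of Manin symbols gives a single product of theta functions. These products determine the Fourier coefficients and the periods of all cuspidal Hecke eigenforms of weight at least~2, for every level and character.
\end{abstract}

\maketitle

\section{Introduction and statement of theorems}

The critical values of the $L$-function of a cusp form $f$ of weight $k$ are collected in its {\em period polynomial}
$$ r_f(X)=\int_0^{i\infty}f(z)\,(X-z)^{k-2}\,dz\,. $$
When $f$ is a normalized Hecke eigenform on $SL_2(\Z)$, the even and odd parts of $r_f$ combine to give a polynomial with algebraic coefficients,
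\be\label{R1} R_f(X,Y)=\frac{r_f^{\rm ev}(X)\,r_f^{\rm od}(Y)+r_f^{\rm od}(X)\,r_f^{\rm ev}(Y)}{(2i)^{k-3}\la f,f\ra}\,. \ee
Zagier \cite{Z} extended this definition to Eisenstein series. He proved that the sum of $R_f(X,Y)f(\t)/(k-2)!$ over all eigenforms of weight $k$ is the coefficient of $T^{k-2}$ in $F_\t(XT,YT)\,F_\t(T,-XYT)$. Here $q=e^{2\pi i\t}$ and
\begin{gather*}
F_\t(u,v)=\frac{\theta_\t'(0)\,\theta_\t(u+v)}{\theta_\t(u)\,\theta_\t(v)}\,,\\
\theta_\t(u)=q^{1/8}(e^{u/2}-e^{-u/2})\prod_{n\ge1}(1-q^n)(1-q^ne^u)(1-q^ne^{-u})\,.
\end{gather*}

Choie, Park and Zagier \cite{CPZ} proved the corresponding statement for $\G_0(N)$ with $N$ squarefree, where the product is
\be\label{CPZ} F_\t(XT,YT)\,F_{N\t}(T,-NXYT)\,. \ee
Later, Blakestad and Choie \cite{BC} treated the same groups with one of the two period polynomials twisted by an even primitive character modulo $N$, and Choie \cite{C} found an analogue for Hilbert modular forms. For $N=1,2,3,5$ the product \eqref{CPZ} determines the individual eigenforms and their periods. For $N=7$ it does not, and for large $N$ the single polynomial $r_f$ has too few coefficients to determine $f$. The problem of finding an identity with more period polynomials for each form is raised in the introduction of \cite{CPZ}.

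In this paper we solve that problem, and at the same time remove the restrictions on the group, the character and the parity of the weight. The theta functions that we need are the translates
\be\label{Fad} F_N^{a,d}(u,v)=q^{ad}e^{-au-dv}\,F_{N^2\t}\bigl(Nu-2\pi iNd\t,\;Nv-2\pi iNa\t\bigr)\,, \ee
which depend only on the integers $a$ and $d$ modulo $N$. Let $\A\subset M_2(\Z)$ be a union of residue classes modulo $N$, and let $\G$ be a congruence subgroup with $\G\A=\A$. Write $\A_n$ for the set of matrices of determinant $n$ in $\A$, and define Hecke operators on $M_k(\G)$ by
\be\label{Tn} g|T_n=\sum_{M\in\G\backslash\A_n}g|M\qquad(n\ge1)\,. \ee
A further operator $T_0$, which vanishes on cusp forms and only supplies constant terms, is defined in \S\ref{forms}. We put $g^\delta(z)=\overline{g(-\bar z)}$ and consider
\be\label{Ck} \frac1{(k-2)!}\sum_g\sum_{n\ge0}\re\biggl(\frac{r_{g|T_n}(X)\,r_{g^\delta}(Y)}{(2i)^{k-3}\la g,g\ra}\biggr)q^n\,, \ee
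where the real part is taken for real $X$ and $Y$. For an eigenform $g$ of level one, the inner sum is $R_g(X,Y)g(\t)$. Let $C^{\rm cusp}_{k,\A}$ denote \eqref{Ck} with $g$ running over an orthogonal basis of $S_k(\G)$. For $k\ge3$, let $C^{\rm Eis}_{k,\A}$ denote \eqref{Ck} with $g$ running over an orthogonal basis of the Eisenstein series on $\G$. For $k=2$ the Petersson product can be degenerate on the Eisenstein series, and we define $C^{\rm Eis}_{2,\A}$ by the explicit formula \eqref{Eis} below.

\begin{theorem}\label{T1}
For every $\A$ and $\G$ as above and every integer $k\ge2$, the coefficient of $T^{k-2}$ in
\be\label{BA} \B_\A(X,Y,\t,T)=\sum_{\sm a&b\\c&d\esm\in\A\bmod N}F_N^{a,d}(XT,YT)\,F_N^{b,-c}(T,-XYT) \ee
is a modular form of weight $k$ with cuspidal part $C^{\rm cusp}_{k,\A}$ and Eisenstein part $C^{\rm Eis}_{k,\A}$. The Eisenstein part is given by \eqref{Eis} in all weights $k\ge2$.
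\end{theorem}

If $\A$ consists of the matrices with $N\mid c$, then \eqref{BA} adds up to \eqref{CPZ}, and the products of \cite{BC} are also linear combinations of functions $\B_\A$. If $\A$ is one residue class $A$, then \eqref{BA} is a single product. Suppose for instance that $A\equiv\sm1&0\\0&m\esm\s$ with $(m,N)=1$ and $\s\in SL_2(\Z)$. We can then take $\G=\G(N)$ and a basis of eigenforms $g$ of the usual Hecke operators prime to $N$, with eigenvalues $\lambda_g(n)$. The term of $g$ becomes the coefficientwise real part of
$$ \frac{r_{g|\s}(X)\,r_{g^\delta}(Y)}{(2i)^{k-3}\la g,g\ra}\sum_{n\equiv m\ (N)}\lambda_g(n)\,q^n\,. $$

The classes of rank one lead to $\G_1(N)$ and its full Hecke algebra. Let $p=(c,d)$ be a pair of residues modulo $N$ with $\gcd(c,d,N)=1$. For $g\in M_k(\G_1(N))$ put $r_g(p;X)=r_{g|\s}(X)$, where $\s\in SL_2(\Z)$ has bottom row congruent to $p$. The coefficients of these polynomials are the values of $g$ on all Manin symbols. The even and odd parts are replaced by
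$$ r_g^\pm(c,d;X)=\tfrac12\bigl(r_g(c,d;X)\pm r_g(c,-d;-X)\bigr)\,. $$
In the next two theorems $T_n$ is the usual Hecke operator on $M_k(\G_1(N))$, and $W=\sm0&-1\\N&0\esm$.

\begin{theorem}\label{T2}
Let $N\ge1$ be arbitrary, let $p=(c,d)$ and $p'=(c',d')$ be two such pairs, and put $\omega=2\pi i\t$. For $k\ge2$, the coefficient $B_k^{p,p'}(X,Y,\t)$ of $T^{k-2}$ in
\be\label{Bpp}\begin{aligned} e^{(cX+d)(c'Y+d')T/N}\;&F_{N\t}(XT+dc'\omega,\;YT+cd'\omega)\\
\times\;&F_{N\t}(T-cc'\omega,\;-XYT+dd'\omega)\end{aligned} \ee
is a modular form of weight $k$ on $\G_1(N)$. Its cuspidal part is
\be\label{Cpp} \frac{N^{2-k}}{(k-2)!}\sum_g\sum_{n\ge0}
\frac{r^+_{g|T_nW}(p;X)\,r^-_{g^\delta}(p';Y)+r^-_{g|T_nW}(p;X)\,r^+_{g^\delta}(p';Y)}{(2i)^{k-3}\la g,g\ra}\,q^n\,, \ee
where $g$ runs over an orthogonal basis of $S_k(\G_1(N))$. For $k\ge3$, the same sum over an orthogonal basis of $M_k(\G_1(N))$ equals $B_k^{p,p'}$.
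\end{theorem}

Every newform $f$ of level $N$, with any character, can be included in the basis. Its term in \eqref{Cpp} is $f(\t)$ times an expression of the same shape as \eqref{R1}.

There are now enough periods to recover the eigenforms. Fix $N$ and $k$. Let $K(\t)=\sum_{n\ge1}K_nq^n$ be the matrix whose entry in row $(p,i)$ and column $(p',j)$ is the coefficient of $X^iY^j$ in the cuspidal part of
$$ \tfrac12\bigl(B_k^{(c,d),p'}(X,Y,\t)+B_k^{(c,-d),p'}(-X,Y,\t)\bigr)\,. $$
Since the Eisenstein part is explicit, $K$ can be computed from the theta products without knowing any cusp form.

\begin{theorem}\label{T3}
For all $N\ge1$ and $k\ge2$, the identity of Theorem \ref{T2} determines the Hecke eigenforms in $S_k(\G_1(N))$ and their periods. More precisely, let $D=\dim S_k(\G_1(N))$.
\begin{enumerate}
\item[(a)] The entries of $K$ span $S_k(\G_1(N))$, and $K_1$ has rank $D$. If $K_1'$ is an invertible $D\times D$ submatrix of $K_1$, and $K_n'$ is the corresponding submatrix of $K_n$, then the matrices $K_n'K_1'^{-1}$ represent the operators $T_n$ in a common basis.
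\item[(b)] A power series $f$ is a normalized cuspidal eigenform of all $T_n$ if and only if $K(\t)\xi=f(\t)K_1\xi\ne0$ for some constant vector $\xi$. Then $K_1\xi$ is proportional to $r^+_{f|W}$. If $f$ is a newform of level $N$, then $K$ determines $r^+_{f|W}\otimes r^-_{f^\delta}/\la f,f\ra$.
\item[(c)] $K$ is a sum of $D$ terms, each a power series times a constant matrix of rank one, if and only if $S_k(\G_1(N))$ has a basis of eigenforms of all $T_n$. The terms are then unique up to order, and their power series are multiples of these eigenforms.
\end{enumerate}
\end{theorem}

The same statements hold with $+$ and $-$ interchanged. Part (a) also shows that the operators $T_n$ cannot be avoided in \eqref{Cpp}: at levels where they are not diagonalizable, the cuspidal parts cannot all be sums over eigenforms. Cusp forms of weight one have no period polynomials and are outside the scope of these results.

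The proofs in \cite{Z,CPZ,BC} use the Rankin--Selberg method. We argue differently, and read each Fourier coefficient of \eqref{BA} as a regularized intersection number of two geodesics. This point of view goes back to Kudla and Millson \cite{KM}. In weight 2, Branchereau \cite{Br1,Br2} has used it to study a theta lift on the homology of modular curves, its spectral expansion and its relation to products of Eisenstein series, so the weight 2 case of our results is close to his work. Borisov and Gunnells \cite{BG} had earlier expressed $\sum_n\bigl(\int_0^{i\infty}(g|T_n)\,dz\bigr)q^n$ through products of Eisenstein series on $\G_1(N)$, and deduced spanning theorems related to the first assertion of (a); see also Pa\c sol \cite{P}. Bernoulli polynomials occur as boundary terms in the period computations of Kohnen and Zagier \cite{KZ} and of Fukuhara and Yang \cite{FY}, and in the capped modular symbols of Funke and Millson \cite{FM}. Our use of Stokes's theorem is a variant of the proof of Haberland's formula, which Pa\c sol and Popa \cite{PP1} extended to non-cusp forms. What is added here is the exact identity, for all weights, groups and pairs of periods, and the resulting determination theorem.

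Section \ref{forms} contains the definitions. In Section \ref{theta} we compute the Fourier expansion of $\B_\A$, and in Section \ref{inter} we express intersection numbers through periods. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{proofs} and illustrated in Section \ref{examples}. The last section contains the proof of Theorem \ref{T3}.

\section{Modular forms on congruence subgroups and their periods}\label{forms}

Throughout, $k\ge2$, $w=k-2$, $e(z)=e^{2\pi iz}$, and $\HH$ is the upper half-plane. For $M=\sm a&b\\c&d\esm\in GL_2^+(\Q)$ we put
$$ (g|M)(z)=(\det M)^{k-1}(cz+d)^{-k}g(Mz)\,. $$
We write $M^\vee=\sm d&-b\\-c&a\esm$, $M^\delta=\sm a&-b\\-c&d\esm$ and $S=\sm0&-1\\1&0\esm$. Thus $(g|M)^\delta=g^\delta|M^\delta$. The value of $g$ at $i\infty$ is denoted by $a_0(g)$. By an Eisenstein series we mean a modular form orthogonal to the cusp forms. It is determined by its values at the cusps, and its translates under $GL_2^+(\Q)$ are again Eisenstein series.

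We begin with the Petersson product. Let $\mathcal F_t$ be the standard fundamental domain of $SL_2(\Z)$ cut off at height $t$, and let $d\mu$ be Lebesgue measure. For $g,h\in M_k(\G)$ we define $\la g,h\ra=\la g,h\ra_\G$ as
\be\label{Pet} \lim_{t\to\infty}\sum_{\s\in\G\backslash SL_2(\Z)}\Bigl(\int_{\mathcal F_t}(g|\s)\,\overline{(h|\s)}\,(\im z)^w\,d\mu-\frac{t^{k-1}}{k-1}\,a_0(g|\s)\overline{a_0(h|\s)}\Bigr). \ee
For cusp forms this is the usual integral over $\G\backslash\HH$ if $-1\in\G$, and twice that integral otherwise. Up to a positive factor, \eqref{Pet} is the extension of the Petersson product used in \cite{Z,CPZ,PP2}. Conjugation by $GL_2^+(\Q)$ changes it only by a positive factor, since the limit does not depend on the relative heights at which the cusps are cut off. If $\G'\subset\G$, $g\in M_k(\G')$ and $h\in M_k(\G)$, then
\be\label{trace} \la g,h\ra_{\G'}=\la\Tr g,h\ra_\G\,,\qquad\text{where }\Tr g=\sum_{\g\in\G'\backslash\G}g|\g\,. \ee
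Pa\c sol and Popa \cite[\S4]{PP2} proved that the product is nondegenerate on $M_k(\G_1(N))$ for all $N$ and all $k\ge3$, and that this can fail for $k=2$. Every congruence subgroup contains a $GL_2^+(\Q)$-conjugate of some $\G_1(N^2)$. By \eqref{trace}, the product is therefore nondegenerate on every $M_k(\G)$ with $k\ge3$. It may be indefinite. In an orthogonal basis, all $\la g,g\ra$ are real and nonzero.

We turn to the Hecke operators. The tensor $\sum_g(g|T_n)\otimes g^\delta/\la g,g\ra$ does not depend on the orthogonal basis. It is also unchanged when $\G$ is replaced by a smaller congruence subgroup $\G'$. Indeed, the operator $T_n$ for $\G'$ factors through $\Tr$, so it kills the orthogonal complement of $M_k(\G)$, while on $M_k(\G)$ both $T_n$ and $\la\,,\,\ra$ are multiplied by $[\G:\G']$. Since \eqref{Ck} is additive in $\A$, we may replace $N$ by a multiple and work in the following situation:
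\be\label{std} N\ge3,\qquad\G=\G(N),\qquad\A=A+NM_2(\Z)\,. \ee
Then $\G$ is torsion-free, and the stabilizer of $\infty$ in $\G$ is generated by $P=\sm1&N\\0&1\esm$. Fix a set $\Sigma\subset SL_2(\Z)$, containing $1$ and $S$, such that the points $\s\infty$ with $\s\in\Sigma$ represent the cusps of $\G$. A system of representatives for $\G\backslash\A_n$ is given by
\be\label{reps} \s\sm a&b\\0&d\esm\qquad\bigl(\s\in\Sigma,\ \ ad=n,\ \ b\bmod Nd,\ \ \sm a&b\\0&d\esm\equiv\s^{-1}A\bmod N\bigr), \ee
where $a$ and $d$ may both be negative. Each triple $(\s,a,d)$ that occurs does so with $|d|$ values of $b$.

\begin{lemma}\label{L1}
For $g\in M_k(\G)$ there is a unique $g|T_0\in M_k(\G)$ such that, for every linear form $\lambda$ on $M_k(\G)$, the series $\sum_{n\ge0}\lambda(g|T_n)q^n$ is a modular form of weight $k$ on a congruence subgroup. This series is a cusp form if $g$ is one, and an Eisenstein series if $g$ is one.
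\end{lemma}

\begin{proof}
A nonzero constant is not modular of weight $k$. So it suffices to show that $\sum_{n\ge1}\lambda(g|T_n)q^n$ differs by a constant from a form of the stated kind. For the same reason, the coefficients of $e(mz/N)$ with $m\ge1$ span the dual of $M_k(\G)$, and we may take $\lambda$ to be one of them. Write $g|\s=\sum_lc_\s(l)e(lz/N)$, and let $b_\s$ be the upper right entry of $\s^{-1}A$. Summing over $b$ in \eqref{reps} gives
$$ \lambda(g|T_n)=\sum_{(\s,a,d),\ a\mid m}a^{k-1}\sgn(d)\;e\Bigl(\frac{mb_\s}{aN}\Bigr)\,c_\s\Bigl(\frac{md}a\Bigr)\,. $$
Hence the generating series is a finite linear combination of series
$$ \sum_{j\ge1,\ j\equiv j_0\ (N)}c_\s(jm/a)\,q^{aj}\qquad(a\mid m,\ a>0)\,. $$
Up to a constant, each of these comes from $g|\s$ by selecting the coefficients in an arithmetic progression and rescaling the variable. It is therefore a linear combination of translates of $g$ under $GL_2^+(\Q)$.
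\end{proof}

By linearity and \eqref{Tn}, the lemma defines $T_0$ for general $\A$ and $\G$ as well.

For the periods it is convenient to use homogeneous variables. Let $V$ be the space of homogeneous polynomials of degree $w$ in a column vector $x=(x_1,x_2)$. Put $[x,y]=x_1y_2-x_2y_1$ and $\z=(z,1)$. A bar over a function of $x$ means that its coefficients are conjugated. For a modular form $g$ let
\begin{gather*}
\omega_g(x)=g(z)\,(x_1-x_2z)^w\,dz\,,\\
\widetilde g(z;x)=\int_z^{i\infty}\bigl(g(z')-a_0(g)\bigr)(x_1-x_2z')^w\,dz'+a_0(g)\,\frac{(x_1-x_2z)^{w+1}}{(w+1)\,x_2}\,.
\end{gather*}
For upper triangular $U$ one has $\widetilde g(Uz;Ux)=\widetilde{g|U}(z;x)$. So for each cusp $\alpha=\s\infty$ the function $\widetilde g_\alpha(z;x)=\widetilde{g|\s}(\s^{-1}z;\s^{-1}x)$ is independent of $\s$, and its differential in $z$ is $-\omega_g(x)$. The difference
$$ \rho_g(\alpha,\beta;x)=\widetilde g_\beta(z;x)-\widetilde g_\alpha(z;x) $$
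is independent of $z$, and equals $\int_\alpha^\beta\omega_g(x)$ for cusp forms. We set $r_g(x)=\rho_g(0,\infty;x)$ and $r_g(X)=r_g(X,1)$. For non-cusp forms this is the extended period polynomial of \cite{Z,PP1}, which may contain $X^{-1}$ and $X^{k-1}$. The definitions, with the substitution $z'\mapsto-\overline{z'}$ for the second formula, give
\be\label{equiv} \rho_g(M0,M\infty;Mx)=r_{g|M}(x)\,,\qquad\overline{r_g}(X)=-(-1)^k\,r_{g^\delta}(-X)\,. \ee

We shall use the Eichler--Shimura theorem in the following form (\cite[Ch.~8]{Sh}, \cite[Ch.~6]{Hi}). Let $\G=\G(N)$ with $N\ge3$ act on $V$ by $(\g Q)(x)=Q(\g^{-1}x)$, and fix $z_0\in\HH$. Then sending $(f,\bar h)$ to the class of $\g\mapsto\int_{z_0}^{\g z_0}(\omega_f+\overline{\omega_h})$ gives an isomorphism
\be\label{ES} M_k(\G)\oplus\overline{S_k(\G)}\;\cong\;H^1(\G,V)\,. \ee

It remains to write down the explicit Eisenstein part. Take $N\ge3$, and let $T_n$ and $T_n^\vee$ be the operators on $M_k(\G(N))$ attached to $\A$ and $\A^\vee$. Let $E=\sum_{\g\in\la P\ra\backslash\G(N)}1|\g$. This series has the value 1 at $\infty$ and vanishes at the other cusps. For $k=2$ it is defined by Hecke summation, and every $E|\s$ with $\s\in SL_2(\Z)$ is then a holomorphic function plus one and the same multiple of $1/\im z$. So in all weights
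$$ \E_x=\tfrac1N\bigl(x_2^w\,E-x_1^w\,E|S\bigr) $$
is a holomorphic Eisenstein series. The formula referred to in Theorem \ref{T1} is
\be\label{Eis} \frac1{w!}\sum_{n\ge0}\Bigl(r_{\E_x|T_n^\vee}(y)-(-1)^k\,r_{\E_y|T_n}(x)\Bigr)q^n\,,\qquad x=(X,1),\ \ y=(-Y,1)\,. \ee

\section{The Fourier expansion of the theta products}\label{theta}

We need three properties of $F_\t$, all of which are in \cite[\S3]{Z}. For $|\re u|$ and $|\re v|$ less than $2\pi\im\t$,
\be\label{F1} F_\t(u,v)=\tfrac12\coth\tfrac u2+\tfrac12\coth\tfrac v2-2\sum_{m,n\ge1}\sinh(mu+nv)\,q^{mn}\,. \ee
For $m,n,r,s\in\Z$, and for $\g\in SL_2(\Z)$ with bottom row $(c,d)$ and $j=c\t+d$,
\begin{align}
F_\t\bigl(u+2\pi i(n\t+s),\,v+2\pi i(m\t+r)\bigr)&=q^{-mn}e^{-mu-nv}F_\t(u,v)\,,\label{F2}\\
F_{\g\t}(u/j,\,v/j)&=j\,e^{cuv/(2\pi ij)}F_\t(u,v)\,.\label{F3}
\end{align}
By \eqref{F2}, the function \eqref{Fad} depends only on $a$ and $d$ modulo $N$.

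Some of our sums will contain divergent geometric series. Let $\psi$ be a function on a lattice which is a finite linear combination of indicator functions of points and of half-lines $\{m_0+jm_1:j\ge0\}$. Let $L$ be a linear form with variable coefficients such that $L(m)$ is not identically zero for $m\ne0$. We define $\sum^*\psi(m)e^{L(m)}$ by giving each half-line the sum $e^{L(m_0)}/(1-e^{L(m_1)})$. The result does not depend on how $\psi$ is decomposed, because multiplication by the factors $1-e^{L(m_1)}$ turns the formal series into a finite sum. A full line has sum $0$. We define $\sum^*\psi(m)L(m)^w$ as $w!$ times the coefficient of $T^w$ in $\sum^*\psi(m)e^{TL(m)}$.

Let $s(z)=\sgn(\re z)$ for $z\in\HH\cup\Q$, and $s(\infty)=0$. Write $B_{k,\A}$ for the coefficient of $T^{k-2}$ in $\B_\A$.

\begin{proposition}\label{P1}
The function $B_{k,\A}$ is a modular form of weight $k$ on $\G_1(N^2)$. With $x=(X,1)$ and $y=(-Y,1)$, its $n$th Fourier coefficient for $n\ge1$ is
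\be\label{coef} -\frac1{w!}\ssum_{M\in\A_n}\frac{s(M\infty)-s(M0)}2\,[y,Mx]^w\,. \ee
\end{proposition}

\begin{proof}
Formula \eqref{F1} says that $F_\t(u,v)$ is the sum of $e^{-mu-nv}q^{mn}$ over $m,n\ge0$, minus the sum over $m,n<0$, where the terms with $mn=0$ are summed geometrically. Substitute this in \eqref{Fad}, with $0\le a,d<N$ and with $u$ and $v$ small. We obtain the same two sums restricted to $m\equiv a$ and $n\equiv d$. Since the lines $m=0$ and $n=0$ have sum $0$, this is
\be\label{Fexp} F_N^{a,d}(u,v)=\ssum_{m\equiv a,\ n\equiv d\ (N)}\frac{\sgn m+\sgn n}2\,e^{-mu-nv}q^{mn}\,. \ee
For $M=\sm a&b\\c&d\esm$ we have $[y,Mx]=-(aX+dY+b+cXY)$. Multiplying two expansions \eqref{Fexp}, we find that the coefficient of $q^n$ in $\B_\A$ is
$$ \ssum_{M\in\A_n}\tfrac14(\sgn a+\sgn d)(\sgn b-\sgn c)\,e^{T[y,Mx]}\,. $$
In particular $\B_\A$ does not depend on the choice of the modulus $N$. If $\det M>0$, then $ad>0$ or $bc<0$. In the first case $\sgn a=\sgn d$, and in the second $\sgn b=-\sgn c$. Either way,
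$$ \tfrac12(\sgn a+\sgn d)(\sgn b-\sgn c)=\sgn(bd)-\sgn(ac)=s(M0)-s(M\infty)\,. $$
This proves \eqref{coef}.

By \eqref{Fexp} and finite Fourier inversion, $F_N^{a,d}(u,v)$ is a linear combination of the functions $F_\t(u+2\pi i\alpha,v+2\pi i\beta)$ with $\alpha,\beta\in\frac1N\Z$. Let $\g\in\G_1(N^2)$ have bottom row $(c,d)$. By \eqref{F2} and \eqref{F3}, each of these functions satisfies \eqref{F3} for $\g$, up to the factor $e(c(d-2)\alpha\beta)$, which is $1$. In a product from \eqref{BA} the two exponential factors cancel, because $XT\cdot YT+T\cdot(-XYT)=0$. Hence $B_{k,\A}$ transforms with weight $k$. It is a power series in $q$ whose coefficients grow at most polynomially, so it is holomorphic at all cusps \cite[Prop.~1.2.4]{DS}.
\end{proof}

\section{Intersection numbers and periods}\label{inter}

In this section $\G=\G(N)$ with $N\ge3$, and $y\in\R^2$ is fixed with $y_1y_2\ne0$. For $\alpha,\beta\in\HH\cup\mathbb P^1(\Q)$ put
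$$ I(\alpha,\beta;x)=\ssum_{\g\in\G}\frac{s(\g\beta)-s(\g\alpha)}2\,[y,\g x]^w\,. $$
This is a weighted count of the crossings of a path from $\alpha$ to $\beta$ with the translates of the imaginary axis $\ell$.

We first check that the sum makes sense. The lines $\g^{-1}\ell$ are distinct edges of the Farey tessellation, so they are disjoint and locally finite. The sum is therefore finite if $\alpha,\beta\in\HH$. Next let $\s\in\Sigma$, and let $z$ lie in the strip $0<\re z<N$, $\im z>1$. Farey edges that are not vertical stay below this strip, so $s(\g\s z)=s(\g\s\infty)$ unless $\g\s\infty\in\{0,\infty\}$. The exceptions are $\s=1$, $\g=P^j$ and $\s=S$, $\g\s=SP^j$, with $j\in\Z$. Now $s(P^jz)=1$ for $j\ge0$ and $s(P^jz)=-1$ for $j<0$, and $s(Sz)=-s(z)$. Also $[y,P^jx]=[y,x]-j\xi$ with $\xi=Nx_2y_2$. In terms of the Bernoulli polynomial $\mathsf B_{w+1}$ we have
$$ \Lambda(x,y):=\ssum_{j\ge0}\bigl([y,x]-j\xi\bigr)^w=\frac{\xi^w}{w+1}\,\mathsf B_{w+1}\Bigl(1+\frac{[y,x]}\xi\Bigr)\,. $$
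It follows that, for $z$ in the strip,
\be\label{Lam} -I(\s z,\s\infty;\s x)=\Lambda_\s(x):=\begin{cases}\Lambda(x,y)&\text{if }\s=1,\\-\Lambda(x,S^{-1}y)&\text{if }\s=S,\\0&\text{otherwise.}\end{cases} \ee
Every $I(\alpha,\beta;x)$ is built from these cases by the rules
$$ I(\alpha,\beta)+I(\beta,\beta')=I(\alpha,\beta')\,,\qquad I(\g\alpha,\g\beta;\g x)=I(\alpha,\beta;x)\quad(\g\in\G)\,. $$

We record two properties of $\Lambda$. First, it is the sum of an element of $V$ and of
\be\label{pole} -\frac{(-y_2)^w}N\cdot\frac{x_1^{w+1}}{(w+1)x_2}\,. \ee
Second, the formula $\int_b^{b+1}\mathsf B_n(v)\,dv=b^n$ gives
\be\label{intL} \int_{z_0}^{z_0+N}\Lambda(\z,y)\,dz=\frac{(y_1-y_2z_0)^{w+1}}{(w+1)y_2}\,. \ee
The right side is exactly the regularizing term in the definition of $\widetilde g(z_0;y)$.

Call a pair $(f,h)\in M_k(\G)^2$ {\em admissible} if there is a function $u:\HH\to V$ with $u(\g z;\g x)=u(z;x)$ for $\g\in\G$ and
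\be\label{u} u(z')-u(z)=I(z,z')-\int_z^{z'}(\omega_f+\overline{\omega_h})\,. \ee
For any $h_1\in M_k(\G)$ there is an admissible pair with $h-h_1\in S_k(\G)$. Indeed, $\g\mapsto I(z_0,\g z_0)-\int_{z_0}^{\g z_0}\overline{\omega_{h_1}}$ is a cocycle. By \eqref{ES} we can choose $f$, and $h\in h_1+S_k(\G)$, so that the right side of \eqref{u} at $(z_0,\g z_0)$ equals $\g Q-Q$ for some $Q\in V$. Then $u(z_0)=Q$ and \eqref{u} define a suitable $u$.

\begin{proposition}\label{P2}
Let $(f,h)$ be admissible. There are numbers $\kappa(\s)$, for $\s\in\Sigma$, with the following properties. For a cusp $\alpha=\g\s\infty$ with $\g\in\G$, define $\kappa_\alpha\in V$ by $\kappa_\alpha(\g\s x)=\kappa(\s)x_2^w$. Then for all cusps $\alpha,\beta$, all $\s\in\Sigma$ and all $g\in M_k(\G)$,
\begin{gather}
I(\alpha,\beta)=\rho_f(\alpha,\beta)+\overline{\rho_h}(\alpha,\beta)+\kappa_\beta-\kappa_\alpha\,,\label{a}\\
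a_0(f|\s)+\overline{a_0(h|\s)}=(-1)^ka_0(\E_y|\s)\,,\label{b}\\
\tfrac12(2i)^{k-1}\la g,h\ra=r_g(y)+N\sum_{\s\in\Sigma}\kappa(\s)\,a_0(g|\s)\,,\label{c}\\
\tfrac12(-2i)^{k-1}\la f,g\ra=\overline{r_g(y)}+N\sum_{\s\in\Sigma}\kappa(\s)\,\overline{a_0(g|\s)}\,.\label{d}
\end{gather}
\end{proposition}

\begin{proof}
For a cusp $\alpha$ put
$$ \kappa_\alpha(x)=u(z;x)+I(z,\alpha;x)-\widetilde f_\alpha(z;x)-\overline{\widetilde h_\alpha}(z;x)\,. $$
By \eqref{u} this does not depend on $z$. It satisfies $\kappa_{\g\alpha}(\g x)=\kappa_\alpha(x)$ for $\g\in\G$, and subtracting the definitions of $\kappa_\beta$ and $\kappa_\alpha$ gives \eqref{a}. For $\s\in\Sigma$ and $z$ in the strip, \eqref{Lam} gives
\be\label{ucusp} u(\s z;\s x)=\kappa_{\s\infty}(\s x)+\Lambda_\s(x)+\widetilde{f|\s}(z;x)+\overline{\widetilde{h|\s}}(z;x)\,. \ee
So $\kappa_{\s\infty}(\s x)$ lies in $V+\C\,x_1^{w+1}/x_2$. It is invariant under $x\mapsto Px$, so at $x_2=1$ it is a periodic polynomial in $x_1$. Hence it has the form $\kappa(\s)x_2^w$. Comparing the coefficients of $x_1^{w+1}/x_2$ in \eqref{ucusp} by means of \eqref{pole}, we see that the left side of \eqref{b} is $(-y_2)^w/N$ for $\s=1$, is $-y_1^w/N$ for $\s=S$, and is $0$ otherwise. This is \eqref{b}.

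To prove \eqref{c}, consider the $\G$-invariant form $\Omega=u(z;\z)\,g(z)\,dz$. Away from the translates of $\ell$ it is smooth, and \eqref{u} gives
$$ d\Omega=-g\,\bar h\,(z-\bar z)^w\,d\bar z\wedge dz=-(2i)^{k-1}g\,\bar h\,(\im z)^w\,d\mu\,. $$
When we cross $\ell$ from left to right, $u$ jumps by $[y,x]^w$, so $\Omega$ jumps by $\omega_g(y)$. Let $\mathcal Y_t$ be the surface $\G\backslash\HH$ with all cusps cut off at height $t$, and cut it open along the image of $\ell$. In the boundary orientation, the left side of the cut runs upwards and the right side runs downwards. The horocycle at $\s\infty$ runs from $\s(it+N)$ to $\s(it)$. Stokes's theorem therefore gives
\be\label{St} (2i)^{k-1}\!\int_{\mathcal Y_t}g\bar h\,(\im z)^wd\mu=\int_{i/t}^{it}\omega_g(y)+\sum_{\s\in\Sigma}\int_{it}^{it+N}\!u(\s z;\s\z)\,(g|\s)(z)\,dz\,. \ee
At $x=\z$ the regularizing term of $\widetilde{f|\s}$ vanishes. So \eqref{ucusp} shows that for $\im z=t$, up to exponentially small terms,
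$$ u(\s z;\s\z)=\kappa(\s)+\Lambda_\s(\z)+\overline{a_0(h|\s)}\,\frac{(2it)^{k-1}}{k-1}\,. $$
We insert these three terms in \eqref{St}. The first gives the sum in \eqref{c}. By \eqref{intL}, the second gives $\widetilde g_\infty(it;y)-\widetilde g_0(i/t;y)+o(1)$, which together with $\int_{i/t}^{it}\omega_g(y)$ makes $r_g(y)+o(1)$. The third gives $\frac12(2i)^{k-1}$ times the total counterterm in \eqref{Pet}, since each cusp corresponds to $2N$ cosets in $\G\backslash SL_2(\Z)$. Letting $t\to\infty$ proves \eqref{c}.

Finally, $I$ has real coefficients. So $(h,f)$ is admissible with the function $\bar u$ and the numbers $\overline{\kappa(\s)}$. The complex conjugate of \eqref{c} for this pair is \eqref{d}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{proofs}

For Theorem \ref{T1} we may assume \eqref{std}. Let $x=(X,1)$ and $y=(-Y,1)$ with $X$ and $Y$ real and nonzero. By Lemma \ref{L1}, the series $C^{\rm cusp}_{k,\A}$ is a cusp form, while \eqref{Eis} and $C^{\rm Eis}_{k,\A}$ are Eisenstein series. (The coefficientwise real part of a form $\phi$ is $\frac12(\phi+\phi^\delta)$.) Since $B_{k,\A}$ is also modular, it is enough to compare the coefficients of $q^n$ for $n\ge1$.

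Let $(f,h)$ be any admissible pair. Split the sum \eqref{coef} into cosets of $\G$, and apply \eqref{a} and \eqref{equiv}. This gives
\be\label{master}\begin{aligned} w!\,a_n(B_{k,\A})&=-\sum_{M\in\G\backslash\A_n}I(M0,M\infty;Mx)\\
&=-r_{f|T_n}(x)-\overline{r_{h|T_n}}(x)-J_n\,,\end{aligned} \ee
where
$$ J_n=\sum_{M\in\G\backslash\A_n}\bigl(\kappa_{M\infty}(Mx)-\kappa_{M0}(Mx)\bigr)\,. $$

\begin{lemma}\label{L2}
We have $J_n=N\sum_{\s\in\Sigma}\kappa(\s)\,a_0(\E_x|T_n^\vee\s)$.
\end{lemma}

\begin{proof}
By \eqref{reps},
$$ \sum_M\kappa_{M\infty}(Mx)=x_2^w\sum_\s\kappa(\s)\nu(\s)\,,\qquad\nu(\s)=\sum_{(a,d)}d^w|d|\,, $$
where $(a,d)$ runs over the pairs with $ad=n$ and $\s^{-1}A\equiv\sm a&*\\0&d\esm\bmod N$. On the other hand, $E|T_n^\vee\s$ is the sum of the $E|M'$ over $M'\in\G\backslash\A_n^\vee\s$. Only cosets with an upper triangular representative contribute to its value at $i\infty$. Since $A^\vee\s=(\s^{-1}A)^\vee$, these representatives are $\sm d&b'\\0&a\esm$, with the same pairs $(a,d)$ and with $|a|$ values of $b'$ for each pair. Each contributes $n^{k-1}a^{-k}$, and $|a|\,n^{k-1}a^{-k}=d^w|d|$. Hence $a_0(E|T_n^\vee\s)=\nu(\s)$, and
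$$ \sum_M\kappa_{M\infty}(Mx)=\sum_\s\kappa(\s)\,a_0(x_2^wE|T_n^\vee\s)\,. $$
Now replace $A$ by $AS$ and $x$ by $S^{-1}x$. This gives the same formula for $\sum_M\kappa_{M0}(Mx)$, with $(-x_1)^wE|S^{-1}=x_1^wE|S$ in place of $x_2^wE$. The lemma follows by subtraction.
\end{proof}

We apply \eqref{master} to two admissible pairs. Let $\mathcal B$ be an orthogonal basis of $S_k(\G)$, or of $M_k(\G)$ if $k\ge3$, and put
$$ h_{\mathcal B}=\frac2{(-2i)^{k-1}}\sum_{g\in\mathcal B}\frac{\overline{r_g(y)}}{\la g,g\ra}\,g=-\frac12\sum_{g\in\mathcal B}\frac{r_{g^\delta}(Y)}{(2i)^{k-3}\la g,g\ra}\,g\,. $$
The second equality comes from \eqref{equiv}. This form is the unique element of the span of $\mathcal B$ such that $\frac12(2i)^{k-1}\la g,h_{\mathcal B}\ra=r_g(y)$ for all $g$ in that span. Moreover, $-2\re r_{h_{\mathcal B}|T_n}(x)$ is $w!$ times the coefficient of $q^n$ in the sum \eqref{Ck} over $\mathcal B$.

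First let $\mathcal B$ be a basis of $S_k(\G)$, and take an admissible pair with $h$ cuspidal. By \eqref{b}, the Eisenstein part of $f$ is $(-1)^k\E_y$. By \eqref{c} and \eqref{d} with $g$ cuspidal, both $h$ and the cuspidal part of $f$ equal $h_{\mathcal B}$. By Lemma \ref{L2} and \eqref{c}, applied to the Eisenstein series $g=\E_x|T_n^\vee$, we have $J_n=-r_{\E_x|T_n^\vee}(y)$. So \eqref{master} becomes
$$ w!\,a_n(B_{k,\A})=-2\re r_{h_{\mathcal B}|T_n}(x)+r_{\E_x|T_n^\vee}(y)-(-1)^kr_{\E_y|T_n}(x)\,. $$
Thus $B_{k,\A}$ is the sum of $C^{\rm cusp}_{k,\A}$ and \eqref{Eis}, for every $k\ge2$.

Now let $k\ge3$, let $\mathcal B$ be a basis of $M_k(\G)$, and take an admissible pair with $h-h_{\mathcal B}$ cuspidal. By \eqref{c}, this difference is orthogonal to $S_k(\G)$, so it is zero. Then \eqref{c} says that $\sum_\s\kappa(\s)a_0(g|\s)=0$ for all $g\in M_k(\G)$. The values of $g$ at the cusps can be prescribed freely, so all $\kappa(\s)$ vanish. Hence $J_n=0$, and \eqref{d} gives $f=h_{\mathcal B}$. So \eqref{master} says that $B_{k,\A}=C^{\rm cusp}_{k,\A}+C^{\rm Eis}_{k,\A}$. This completes the proof of Theorem \ref{T1}.\qed

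\medskip

We now deduce Theorem \ref{T2}, so $N\ge1$ is again arbitrary. The usual operators $T_n$ on $\G_1(N)$ are attached to the set $\mathcal D$ of integer matrices congruent to $\sm1&*\\0&*\esm$ modulo $N$. The formula
$$ \sm a&b\\c&d\esm W=\sm Nb&-a\\Nd&-c\esm $$
shows that $\mathcal DW$ is exactly one residue class modulo $N$, that of $W$. Choose $\s,\s'\in SL_2(\Z)$ with bottom rows congruent to $p$ and $p'$, and put $\s_1=(\s')^\delta$. Then $\A=\s_1^{-1}\mathcal DW\s$ is the residue class of
$$ -\begin{pmatrix}cd'&dd'\\cc'&dc'\end{pmatrix}. $$
Substituting these entries in \eqref{Fad} and \eqref{BA}, we find that $\B_\A(X,Y,\t/N,T/N)$ is the product \eqref{Bpp}. The two powers of $q$ in front cancel.

Apply Theorem \ref{T1} with $\G=\s_1^{-1}\G_1(N)\s_1$ and the basis formed by the $g|\s_1$, where $g$ runs over an orthogonal basis for $\G_1(N)$. All determinants in $\A$ are divisible by $N$. The operator attached to $\A_{Nn}$ sends $g|\s_1$ to $g|T_nW\s$, and $(g|\s_1)^\delta=g^\delta|\s'$. So the sum \eqref{Ck} contributes to the coefficient of $q^n$ in $B_k^{p,p'}$ the quantity $\frac{N^{2-k}}{w!}\re Z$, where
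$$ Z=\sum_g\frac{r_{g|T_nW}(p;X)\,r_{g^\delta}(p';Y)}{(2i)^{k-3}\la g,g\ra}\,. $$
Let $\iota$ be the involution $(c,d;X)\mapsto(c,-d;-X)$, acting on functions of $(p;X)$. Formula \eqref{equiv}, applied to $g|\s$, says that
\be\label{iota} \overline{r_g}=-\iota\,r_{g^\delta}\,. \ee
Since $\mathcal D^\delta=\mathcal D$ and $W^\delta=-W$, we have $(g|T_nW)^\delta=(-1)^kg^\delta|T_nW$. The forms $g^\delta$ again make up an orthogonal basis, with the same norms. It follows that $\overline Z=-(\iota\otimes\iota)Z$. Hence $\re Z=\frac12(1-\iota\otimes\iota)Z$, which gives \eqref{Cpp} and the last assertion of the theorem.

It remains to find the level. The set $\A^\vee=(-\s)^{-1}\mathcal DW\s_1$ has the same shape as $\A$. So each operator in \eqref{Eis} is a composite of a translation, a trace to $\G_1(N)$, the usual $T_n$, and a translation. Therefore, for $n\ge1$, both the cuspidal and the Eisenstein part of $a_n(B_k^{p,p'})$ are finite sums of terms $\lambda(h|T_n)$. Here $h\in M_k(\G_1(N))$ and the linear form $\lambda$ do not depend on $n$. We may take $\lambda=a_m$ with $m\ge1$, and then the classical identity
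\be\label{sym} a_m(h|T_n)=a_n(h|T_m) \ee
shows that $B_k^{p,p'}$ differs by a constant from a form on $\G_1(N)$. The constant is zero because $B_k^{p,p'}$ is modular.\qed

\section{Numerical examples}\label{examples}

We give one example of weight 2 and one of odd weight. The product \eqref{CPZ} sees neither of the two cusp forms involved.

\medskip\noindent{\bf Level 11, weight 2.} Let $f=\eta(\t)^2\eta(11\t)^2=q-2q^2-q^3+2q^4+\cdots$. In Theorem \ref{T2} take $p=(2t,t)$ and $p'=(3,1)$ with $1\le t\le5$. The product \eqref{Bpp} is regular at $T=0$, so $B_2^{p,p'}$ is its value there. Write $[j]=\prod_{n\ge0}(1-q^{11n+j})(1-q^{11n+11-j})$ and $\Pi=\prod_{n\ge1}(1-q^{11n})^4$. Then
$$ B_2^{p,p'}=\Pi\;\frac{q^t\,[5t]^2}{[t]\,[2t]\,[3t]\,[6t]}\,. $$
Summing over $t$ replaces the trace to $\G_1(11)$, in the last step of \S\ref{proofs}, by the trace to $\G_0(11)$. So the sum is a form on $\G_0(11)$. It has no constant term and is therefore a multiple of $f$. Using $[11-j]=[j]$ and $[j+11]=-q^{-j}[j]$, we find
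$$ f=\Pi\,\Bigl(\frac{q\,[5]}{[1][2][3]}-\frac{q^3\,[1]}{[2][4][5]}-\frac{q^2\,[4]}{[2][3][5]}-\frac{q^2\,[2]}{[1][3][4]}-\frac{q^2\,[3]}{[1][4][5]}\Bigr)\,. $$
Since $f|W=-f$, the theorem turns this into
$$ \im\Bigl(\int_0^{1/2}f\,dz\cdot\int_0^{1/3}f\,dz\Bigr)=\la f,f\ra_{\G_0(11)}\,, $$
which is Riemann's period relation for $X_0(11)$.

\medskip\noindent{\bf Level 4, weight 3.} The space $S_3(\G(4))$ is spanned by $g=\eta^6$, and $r_g(X)=m(1+iX)$ with $m=\int_0^\infty\eta(it)^6dt$. Let $\A$ be the class of $A=\sm1&1\\1&2\esm$ modulo 4. Then $g|A=g$, so
$$ C^{\rm cusp}_{3,\A}=\frac{m^2}{\la g,g\ra}\,(1-XY)\,(q-6q^5+9q^9+\cdots)\,. $$
Put $\mu=4L(2,\chi_{-4})/\pi^2$. For $\s$ with bottom row $(1,1)$, $(-1,1)$, $(1,2)$ and $(2,-1)$, the polynomial $r_{E|\s}(X)$ is respectively
$$ \tfrac{X-1}2-i\mu(X+1),\quad-\tfrac{X+1}2-i\mu(X-1),\quad\tfrac X4-i\mu,\quad\tfrac14+i\mu X\,. $$
The terms with $\mu$ cancel in \eqref{Eis}, which gives
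$$ C^{\rm Eis}_{3,\A}=-\tfrac18\,(1-XY)\,(q+26q^5+73q^9+\cdots)\,. $$
On the other hand, \eqref{coef} gives $B_{3,\A}=-(1-XY)(4q^5+8q^9+\cdots)$. Each of the three coefficients shown leads to the same relation $\la g,g\ra=8m^2$. Numerical integration gives $m\approx0.3483$ and $\la g,g\ra\approx0.9705$, in agreement with it.

\section{Proof of Theorem \ref{T3}}

Write $\mathcal S=S_k(\G_1(N))$, and regard $r_g^\pm$ as the column vector of the coefficients of all the polynomials $r_g^\pm(p;X)$.

We first recall why $g\mapsto r_g^\pm$ is injective on $\mathcal S$. If $r_g^\pm=0$, then $r_g\mp\overline{r_{g^\delta}}=0$ by \eqref{iota}. By \eqref{equiv}, the integral of $\omega_g\mp\overline{\omega_{g^\delta}}$ along every Farey edge is then zero. Any two cusps are joined by a chain of Farey edges, so the cocycle of this form based at $\infty$ vanishes. Now \eqref{ES} gives $g=0$.

Define linear maps
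$$ \Phi(h)=r^+_{h|W}\quad(h\in\mathcal S)\,,\qquad\Psi(\xi)=\frac{N^{2-k}}{w!\,(2i)^{k-3}}\sum_g\frac{\xi\cdot r^-_{g^\delta}}{\la g,g\ra}\;g\in\mathcal S\,, $$
where $g$ runs over an orthogonal basis of $\mathcal S$ and the dot is the standard bilinear product. The map $\Phi$ is injective. The map $\Psi$ is surjective, because the vectors $r^-_{g^\delta}$ are linearly independent. Theorem \ref{T2} says that
\be\label{fact} K_n=\Phi\circ T_n\circ\Psi\qquad(n\ge1)\,. \ee

(a) By \eqref{fact}, the entries of $K$ span the same space as the series $\sum_n\lambda(h|T_n)q^n$ with $h\in\mathcal S$ and $\lambda\in\mathcal S^*$. By \eqref{sym} this space is $\mathcal S$. The matrix $K_1=\Phi\Psi$ has rank $D$. Restricting to the chosen rows and columns gives $K_n'=\Phi'T_n\Psi'$, where $\Phi'$ and $\Psi'$ are bijective. Hence $K_n'K_1'^{-1}=\Phi'T_n\Phi'^{-1}$.

(b) Put $h=\Psi(\xi)$, which can be any element of $\mathcal S$. By \eqref{fact}, the condition on $f$ means that $h\ne0$, that $f$ has no constant term, and that $h|T_n=a_n(f)h$ for all $n\ge1$. Taking first Fourier coefficients gives $h=a_1(h)f$. So the condition characterizes the normalized eigenforms, and $K_1\xi=a_1(h)\,r^+_{f|W}$.

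The operator $\Phi T_n\Phi^{-1}$ on the column space of $K_1$ sends $K_1\xi$ to $K_n\xi$, so it is determined by $K$. The $T_n$ with $(n,N)=1$ are commuting normal operators. By newform theory \cite[Ch.~5]{DS}, their one-dimensional joint eigenspaces are exactly the lines spanned by the newforms of level $N$. The orthogonal projection $e_f$ onto such a line is therefore a polynomial in these operators. Thus $K$ determines $\Phi e_f\Phi^{-1}K_1=\Phi e_f\Psi$. This matrix equals $r^+_{f|W}\otimes r^-_{f^\delta}/\la f,f\ra$ times the explicit constant in the definition of $\Psi$.

(c) Suppose that $\mathcal S$ has a basis of normalized eigenforms $f_i$, with associated projections $e_i$. Then \eqref{fact} gives $K=\sum_if_i(\t)\,\Phi e_i\Psi$, and each matrix $\Phi e_i\Psi$ has rank one.

Conversely, suppose that $K=\sum_{i=1}^D\phi_i(\t)\,\mathbf a_i\mathbf b_i^{\,t}$. Since $K_1$ has rank $D$, the $\mathbf a_i$ are linearly independent, so are the $\mathbf b_i$, and each $a_1(\phi_i)$ is nonzero. We may assume that $a_1(\phi_i)=1$. Choose $\xi_i$ with $\mathbf b_j\cdot\xi_i=\delta_{ij}$. Then $K\xi_i=\phi_i\mathbf a_i=\phi_iK_1\xi_i$. By (b), $\phi_i$ is a normalized eigenform and $\mathbf a_i$ is proportional to $\Phi(\phi_i)$. So the $\phi_i$ form a basis of $\mathcal S$, and they are all the normalized eigenforms in $\mathcal S$. The matrices $\mathbf a_i\mathbf b_i^{\,t}$ are the coordinates of $K$ in this basis, and hence are unique.\qed

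\medskip

The condition in (c) does fail at some levels. Let $\Delta$ be the cusp form of level one and weight 12. On the span of the forms $\Delta(2^jz)$ with $0\le j\le3$ in $S_{12}(\G_1(8))$, the operator $T_2$ has the cyclic vector $\Delta(8z)$ and the minimal polynomial $t^2(t^2+24t+2^{11})$, so it is not diagonalizable. Parts (a) and (b) apply at such levels without change.

\end{document}
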